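\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Def}[1]{\textbf{#1}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Dist}{\mathbf{D}}
\newcommand{\PBT}{\mathcal{PT}}
\newcommand{\VBT}{\mathcal{VT}}
\newcommand{\pbt}{\mathit{PT}}
\newcommand{\vbt}{\mathit{VT}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\app}[2]{\langle #1\rangle\,#2}
\newcommand{\ex}{\mathord{!}}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\hprob}[2]{\prob(#1\twoheadrightarrow #2)}
\newcommand{\runs}{\mathcal{R}}
\newcommand{\bT}{\mathbf{T}}
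\newcommand{\bt}{\mathbf{t}}

\title{On Probabilistic B\"ohm Trees and the Moments\\ in Their Taylor Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short, elementary proof of Dal Lago and Leventis's theorem
  that two probabilistic $\lambda$-terms have equal B\"ohm trees
  exactly when they have equal Taylor normal forms. Normalisation is
  handled by counting abstractions. A tree is then recovered from its
  expansion by reading the coefficients as moments of a distribution.
\end{abstract}

\section{Introduction}

A $\lambda$-term can be approximated by pieces of its B\"ohm tree, or by
the resource terms in its Taylor expansion. Ehrhard and Regnier showed
that, once the resource terms are normalised, the two methods give the
same information~\cite{ER06,ER08}. Dal Lago and Leventis~\cite{DL19}
proved that this remains true in the presence of probabilistic choice,
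with the trees introduced by Leventis~\cite{L18}. Their main result is
that the normal form $\nf(M^*)$ of the expansion of any probabilistic
term $M$ has finite coefficients, and that
\[
  \pbt(M)=\pbt(N)\quad\Longleftrightarrow\quad\nf(M^*)=\nf(N^*).
\]

Their proof has two halves. The first is \emph{commutation}: $\nf(M^*)$
is the expansion of the tree $\pbt(M)$. It goes through an auxiliary
resource calculus with explicit choices, a coherence relation, and a
group-theoretic computation of coefficients. The second is
\emph{injectivity}: different trees have different expansions. Here tree
equality is recast as bisimilarity in a tree transition system, which is
encoded as a labelled Markov chain so that the testing theorem of van
Breugel, Mislove, Ouaknine and Worrell~\cite{BMOW05} applies. Tests are
finally decomposed into families of resource terms.

How much of this machinery does the theorem need? We show that all of it
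can be dispensed with. Commutation comes from one exact identity, which
holds because a resource reduction step consumes precisely one
abstraction. Injectivity is an induction on depth, whose step uses one
explicit sequence of polynomials. Finiteness of coefficients needs no
separate argument. The only result on resource terms that we import is
that a single ordinary resource term has a unique normal form, without
which the theorem could not be stated. We put no restriction on terms or
on probabilities, and we obtain the equivalence at each finite depth.

Which of these ideas were already available? For commutation, the closest
work is that of Vaux~\cite{V19}, who avoids coherence by proving that
Taylor expansion respects substitution and then simulating reduction on
infinite linear combinations. We follow him in this, and
Lemma~\ref{lem:subst} is a known result that we reprove. His sums have
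finitely many contributions to each coefficient, which excludes some
probabilistic terms. Olimpieri and Vaux Auclair~\cite{OV22}, who
streamline the approach by coherence, point out that his method yields
commutation whenever convergence is assured. We set convergence aside
until the end by computing in $[0,\infty]$, as Tsukada, Asada and Ong
do for rigid resource terms~\cite{TAO17}. Measuring head reduction
exactly by the size of an approximant is an idea familiar from de
Carvalho's work~\cite{C18}. The statement of
Proposition~\ref{prop:head}, and the passage from it to commutation,
come from~\cite{DL19}. Leventis and Pagani prove an analogous formula in
probabilistic coherence spaces~\cite{LP19}.

For injectivity we know of no earlier proof other than that
of~\cite{DL19}, and this is where most is gained. We start from the same
product formula for coefficients, which Dal Lago and Leventis read as
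the success probability of a test. Reading it as a \emph{moment} reduces
the question to the discrete case of uniqueness in Hausdorff's moment
problem~\cite{H23}, which we prove in a few lines with Landau's
polynomials~\cite{L08}. Multiplicative functions into $[0,1]$ play a
similar role in the duality theory of labelled Markov
processes~\cite{MOPW04}, and Crubill\'e~\cite{C26} relates mixtures of
exponentials to de Finetti's theorem. We use no result from either paper.

After an example, Section~\ref{sec:defs} recalls the definitions needed
to state the theorem. The whole proof is in Section~\ref{sec:comm}, for
commutation, and Section~\ref{sec:inj}, for injectivity.

\subsection*{Coefficients as Moments, Informally}

Let $\Omega=(\lambda x.xx)(\lambda x.xx)$, and compare
\[
  M=x\,(y\oplus_{1/2}\Omega)
  \qquad\text{with}\qquad
  N=(x\,y)\oplus_{1/2}(x\,\Omega).
\]
Head reduction takes either term to $x$ applied to some argument. Let
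$Z$ be the probability that this argument in turn evaluates to $y$. As
the argument is random, $Z$ is a random variable. For $M$ it is
constantly $\frac12$, while for $N$ it is $0$ or $1$ with equal
probability. The B\"ohm tree records the distribution of $Z$.

The Taylor normal form gives the resource term $\app{x}{[y,\dots,y]}$,
with $n$ copies of $y$, the coefficient $\mathbb{E}(Z^n)/n!$. It thus
records the moments of $Z$, namely $1,\frac12,\frac14,\dots$ for $M$ and
$1,\frac12,\frac12,\dots$ for $N$. Nothing is lost, since a bounded
random variable is determined in distribution by its moments. The
general case is the same, with $Z$ replaced by the family of all the
coefficients of all the arguments.

\subsection*{Notations}

A \emph{vector} over a set $A$ is a family $S\in[0,\infty]^A$, also
written $\sum_a S_a\,a$. With $0\cdot\infty=0$, all sums of vectors
exist and can be rearranged freely, and products distribute over them.
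Operations defined on elements are tacitly extended to vectors by
multilinearity. For a finite multiset $b=[a_1,\dots,a_n]$ over $A$, in
which $a$ has multiplicity $b(a)$, we put
\[
  S^b=S_{a_1}\cdots S_{a_n}
  \qquad\qquad
  b!=\prod_{a\in A}b(a)!\,.
\]
Empty products equal $1$. Finally, $\Dist(X)$ consists of the countably
supported functions $\mu:X\to[0,1]$ with $\sum_x\mu(x)\leq1$.

\section{Probabilistic Terms and Their Approximations}\label{sec:defs}

The notions in this section are those of~\cite{DL19}.

\subsection{Head Reduction and B\"ohm Trees}

\begin{definition}
  Over a countable set of variables, \Def{probabilistic
  $\lambda$-terms} and \Def{head contexts} are given by
  \[
    M,N,P,Q::=x\mid\lambda x.M\mid M\,N\mid M\oplus_pN
    \qquad\qquad
    H::=\lambda\vec x.[\;]\,N_1\cdots N_m
  \]
  where $p\in[0,1]$. Each term has exactly one of the forms $H[y]$,
  $H[(\lambda y.P)\,Q]$ and $H[P\oplus_pQ]$. Those of the first form are
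  the \Def{head normal forms}, ranged over by $h$. The others make
  \Def{head steps}:
  \[
    H[(\lambda y.P)\,Q]\xrightarrow{1}H[P[Q/y]]
    \qquad
    H[P\oplus_pQ]\xrightarrow{p}H[P]
    \qquad
    H[P\oplus_pQ]\xrightarrow{1-p}H[Q].
  \]
  The first is a \Def{$\beta$-step}. The other two count as distinct
  steps even when $P=Q$.
\end{definition}

A \Def{run} $\rho$ of $M$ is a finite sequence of head steps from $M$ to
a head normal form $h_\rho$. We write $\prob(\rho)$ for the product of
its labels, $\beta(\rho)$ for its number of $\beta$-steps, and
$\runs(M)$ for the countable set of runs of $M$. The probability of
reaching $h$ is
\[
  \hprob{M}{h}=\sum_{\rho\in\runs(M),\ h_\rho=h}\prob(\rho).
\]
By induction on $n$, the runs of length at most $n$ have total
probability at most $1$. Hence $\sum_h\hprob{M}{h}\leq1$.

\begin{definition}
  The sets $\PBT_d$ of \Def{probabilistic B\"ohm trees} and $\VBT_d$ of
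  \Def{value trees} are given by $\VBT_0=\emptyset$ and
  \[
    \PBT_d=\Dist(\VBT_d)
    \qquad\qquad
    \VBT_{d+1}=\{\lambda\vec x.y\,\bT_1\cdots\bT_m\mid\bT_1,\dots,\bT_m\in\PBT_d\}.
  \]
  The \Def{B\"ohm tree} of $M$ is the sequence
  $\pbt(M)=(\pbt_d(M))_{d\in\Nat}$, where $\pbt_0(M)$ is the only element
  of $\PBT_0$ and
  \begin{align*}
    \pbt_{d+1}(M)&=\sum_h\hprob{M}{h}\,\vbt_{d+1}(h),\\
    \vbt_{d+1}(\lambda\vec x.y\,M_1\cdots M_m)&=\lambda\vec x.y\,\pbt_d(M_1)\cdots\pbt_d(M_m).
  \end{align*}
\end{definition}

All syntax, trees included, is taken up to renaming of bound variables.
Formally we use de Bruijn indices, and keep names for legibility. A value
tree thus has a well-defined \Def{shape} $(\vec x,y,m)$ and well-defined
arguments $\bT_1,\dots,\bT_m$. The same goes for head normal forms, and
for the resource terms with a head variable that we meet next.

\subsection{Resource Terms and the Taylor Expansion}

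\begin{definition}
  \Def{Simple terms}, which form a countable set $\Delta$, and
  \Def{bags}, which are finite multisets of simple terms, are given by
  \[
    s,t,u::=x\mid\lambda x.s\mid\app{s}{b}
    \qquad\qquad
    b::=[s_1,\dots,s_n].
  \]
  We abbreviate iterated application as $\app{s}{b_1\cdots b_m}$, which
  means $s$ if $m=0$. \Def{Reduction} rewrites $\app{\lambda x.s}{b}$ to
  $\delta_xs\cdot b$ in any context, where
  \[
    \delta_xs\cdot[t_1,\dots,t_n]=\sum_{\pi\in\mathfrak S_n}s[t_{\pi(1)}/x_1,\dots,t_{\pi(n)}/x_n]
  \]
  if $x$ has exactly $n$ free occurrences $x_1,\dots,x_n$ in $s$, and
  $\delta_xs\cdot[t_1,\dots,t_n]=0$ otherwise.
\end{definition}

This reduction is confluent and strongly normalising on finite
sums~\cite{ER08}. Every simple term or bag therefore has a unique normal
form, a finite sum denoted by $\nf(\cdot)$. In particular $\nf$ is
invariant under reduction, and
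\begin{equation}\label{eq:nf}
  \begin{aligned}
    \nf(\lambda\vec x.\app{y}{b_1\cdots b_m})&=\lambda\vec x.\app{y}{\nf(b_1)\cdots\nf(b_m)},\\
    \nf([s_1,\dots,s_n])&=[\nf(s_1),\dots,\nf(s_n)].
  \end{aligned}
\end{equation}
On vectors, $\nf(S)=\sum_sS_s\,\nf(s)$ is always defined, although it may
have infinite coefficients.

\begin{definition}
  The \Def{exponential} of a vector $S$ over $\Delta$ is
  $\ex S=\sum_{n\in\Nat}\frac1{n!}[S,\dots,S]$, with $n$ copies of $S$ in
  the $n$th summand. The \Def{Taylor expansion} of terms is defined by
  \begin{align*}
    x^*&=x & (M\,N)^*&=\app{M^*}{\ex N^*}\\
    (\lambda x.M)^*&=\lambda x.M^* & (M\oplus_pN)^*&=p\,M^*+(1-p)\,N^*
  \end{align*}
  and that of trees $\bT\in\PBT_d$ and of value trees by
  \[
    \bT^*=\sum_{\bt\in\VBT_d}\bT(\bt)\,\bt^*
    \qquad\qquad
    (\lambda\vec x.y\,\bT_1\cdots\bT_m)^*=\lambda\vec x.\app{y}{\ex\bT_1^*\cdots\ex\bT_m^*}.
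  \]
  The \Def{Taylor normal form} of $M$ is $\nf(M^*)$.
\end{definition}

A bag $b$ of size $n$ can be listed in $n!/b!$ ways, so
$(\ex S)_b=S^b/b!$. Consequently
\begin{equation}\label{eq:coef}
  \lambda\vec x.\app{y}{\ex S_1\cdots\ex S_m}
  =\sum_{b_1,\dots,b_m}\frac{S_1^{b_1}\cdots S_m^{b_m}}{b_1!\cdots b_m!}\;
   \lambda\vec x.\app{y}{b_1\cdots b_m}.
\end{equation}
If the $S_i$ lie in $[0,1]^\Delta$ then so does this vector. Since a tree
has total mass at most $1$, induction on $d$ gives
\begin{equation}\label{eq:bound}
  \bT^*\in[0,1]^\Delta\qquad\text{for all }\bT\in\PBT_d.
\end{equation}

\section{Normalising the Taylor Expansion}\label{sec:comm}

We first compute $\nf(M^*)$ from the runs of $M$, and then from its
B\"ohm tree.

\subsection{Substitution}

When the argument of a redex is an exponential, the sum over permutations
cancels the factorial.

\begin{lemma}\label{lem:subst}
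  For all terms $P$ and $Q$, $\delta_xP^*\cdot\ex Q^*=(P[Q/x])^*$.
\end{lemma}

\begin{proof}
  Let $\theta$ be the linear map that substitutes $Q^*$ for each free
  occurrence of $x$:
  \begin{gather*}
    \theta(x)=Q^*\qquad\theta(y)=y\qquad\theta(\lambda y.s)=\lambda y.\theta(s)\\
    \theta(\app{s}{b})=\app{\theta(s)}{\theta(b)}\qquad
    \theta([s_1,\dots,s_n])=[\theta(s_1),\dots,\theta(s_n)]
  \end{gather*}
  where $y\neq x$ and bound variables are not free in $Q$. If $x$ has
  exactly $n$ free occurrences in $s$, only bags of size $n$ contribute
  to $\delta_xs\cdot\ex Q^*$, so
  \[
    \delta_xs\cdot\ex Q^*
    =\frac1{n!}\sum_{\pi\in\mathfrak S_n}\ \sum_{t_1,\dots,t_n}
      Q^*_{t_1}\cdots Q^*_{t_n}\;s[t_{\pi(1)}/x_1,\dots,t_{\pi(n)}/x_n].
  \]
  After reindexing the $t_i$, each of the $n!$ inner sums is the
  multilinear expansion of $\theta(s)$. Thus
  $\delta_xs\cdot\ex Q^*=\theta(s)$, and it remains to see that
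  $\theta(P^*)=(P[Q/x])^*$.

  This holds by definition if $P$ is a variable. By multilinearity, the
  last three clauses for $\theta$ hold for vectors too, whence
  $\theta(\ex S)=\ex\theta(S)$. So $\theta$ commutes with the three
  operations $\lambda y.S$, $\app{S}{\ex S'}$ and $pS+(1-p)S'$ from which
  $P^*$ is built, and the equality follows by induction on $P$.
\end{proof}

\subsection{Counting Abstractions}

A term may have infinitely many runs, and may also diverge, so we cannot
reason by induction on its reduction. We split its expansion according to
the number of abstractions and reason by induction on that number.

\begin{proposition}\label{prop:head}
  For every term $M$, $\nf(M^*)=\sum_h\hprob{M}{h}\,\nf(h^*)$.
\end{proposition}

\begin{proof}
  Call \emph{degree} of a simple term the number of occurrences of
  $\lambda$ in it, and for $k\in\Int$ let
  \[
    F_k(M)=\sum_{s\text{ of degree }k}M^*_s\,\nf(s).
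  \]
  Then $F_k(M)=0$ for $k<0$, and $\sum_kF_k(M)=\nf(M^*)$.

  For $H=\lambda\vec x.[\;]\,N_1\cdots N_m$, the vector
  $H[P]^*=\lambda\vec x.\app{P^*}{\ex N_1^*\cdots\ex N_m^*}$ is linear in
  $P^*$. Hence
  \begin{equation}\label{eq:choice}
    F_k(H[P\oplus_pQ])=p\,F_k(H[P])+(1-p)\,F_k(H[Q]).
  \end{equation}
  Next, each simple term in the support of $H[(\lambda y.P)\,Q]^*$ has the
  form $s=\lambda\vec x.\app{\lambda y.u}{b\,b_1\cdots b_m}$, and reduces
  to $r(s)=\lambda\vec x.\app{\delta_yu\cdot b}{b_1\cdots b_m}$. By
  Lemma~\ref{lem:subst}, the linear extension of $r$ sends
  $H[(\lambda y.P)\,Q]^*$ to $H[P[Q/y]]^*$. Every summand of $r(s)$ has
  degree exactly one less than $s$, because $\lambda y$ disappears and
  each element of $b$ is used once. So $r$ sends the part of degree $k$ of
  the first vector to the part of degree $k-1$ of the second. As
  $\nf(r(s))=\nf(s)$, we get
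  \begin{equation}\label{eq:beta}
    F_k(H[(\lambda y.P)\,Q])=F_{k-1}(H[P[Q/y]]).
  \end{equation}

  We claim that, for all $k$ and $M$,
  \begin{equation}\label{eq:runs}
    F_k(M)=\sum_{\rho\in\runs(M)}\prob(\rho)\,F_{k-\beta(\rho)}(h_\rho).
  \end{equation}
  Both sides vanish if $k<0$. For $k\geq0$ we use induction on $k$ and,
  for fixed $k$, on the number of occurrences of $\oplus$ in $M$.
  \begin{itemize}
  \item If $M$ is a head normal form, its only run is empty, and both
    sides are $F_k(M)$.
  \item If $M=H[(\lambda y.P)\,Q]$, its runs are those of $H[P[Q/y]]$
    preceded by one $\beta$-step. Apply~\eqref{eq:beta} and the hypothesis
    for $k-1$.
  \item If $M=H[P\oplus_pQ]$, its runs are those of $H[P]$ and of $H[Q]$,
    preceded by a choice step of probability $p$ and $1-p$ respectively.
    Apply~\eqref{eq:choice} and the hypothesis for these two terms, which
    contain fewer occurrences of $\oplus$.
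  \end{itemize}
  Summing~\eqref{eq:runs} over $k\in\Int$ gives
  $\nf(M^*)=\sum_\rho\prob(\rho)\,\nf(h_\rho^*)$. Grouping the runs by
  their last term yields the statement.
\end{proof}

\subsection{Commutation at Each Depth}

Let $\Delta_0=\emptyset$, and let $\Delta_{d+1}$ consist of the simple
terms $\lambda\vec x.\app{y}{b_1\cdots b_m}$ such that all elements of
the $b_i$ are in $\Delta_d$. These sets increase with $d$, and their union
is the set of normal simple terms. We write $S|_d$ for the vector $S$ with
all coefficients outside $\Delta_d$ set to $0$.

\begin{theorem}\label{thm:comm}
  For every term $M$ and every $d\in\Nat$, $\nf(M^*)|_d=\pbt_d(M)^*$.
\end{theorem}

\begin{proof}
  We use induction on $d$. Both sides are $0$ for $d=0$. For
  $h=\lambda\vec x.y\,M_1\cdots M_m$, the equations~\eqref{eq:nf} give
  \[
    \nf(h^*)=\lambda\vec x.\app{y}{\ex\nf(M_1^*)\cdots\ex\nf(M_m^*)}.
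  \]
  By~\eqref{eq:coef}, restricting this vector to $\Delta_{d+1}$ amounts to
  replacing each $\nf(M_i^*)$ by $\nf(M_i^*)|_d$, which is $\pbt_d(M_i)^*$
  by the induction hypothesis. So $\nf(h^*)|_{d+1}=\vbt_{d+1}(h)^*$, and
  Proposition~\ref{prop:head} gives
  \[
    \nf(M^*)|_{d+1}=\sum_h\hprob{M}{h}\,\vbt_{d+1}(h)^*=\pbt_{d+1}(M)^*.\qedhere
  \]
\end{proof}

The vector $\nf(M^*)$ is supported on normal terms. For each $s$, then,
$\pbt_d(M)^*_s$ equals $\nf(M^*)_s$ as soon as $d$ is large enough. This
eventual value is the definition of $\pbt(M)^*_s$ in~\cite{DL19}, so we
have recovered the commutation formula $\nf(M^*)=\pbt(M)^*$.

\section{Recovering a B\"ohm Tree from Its Expansion}\label{sec:inj}

It remains to show that a tree loses no information when it is expanded.

\subsection{Moments}

Let $A$ be a countable set. The \Def{moments} of $\mu\in\Dist([0,1]^A)$
are the numbers $\sum_z\mu(z)\,z^b\in[0,1]$, where $b$ ranges over the
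finite multisets over $A$.

\begin{lemma}\label{lem:moments}
  Two elements of $\Dist([0,1]^A)$ with the same moments are equal.
\end{lemma}

\begin{proof}
  Let $\mu$ and $\nu$ have the same moments, and fix $w\in[0,1]^A$. Choose
  finite sets $A_1\subseteq A_2\subseteq\cdots$ with union $A$, and put
  \[
    q_k(z)=\prod_{a\in A_k}\bigl(1-(z_a-w_a)^2\bigr)^k.
  \]
  This is a finite real linear combination of monomials $z^b$, so
  $\sum_z\mu(z)\,q_k(z)=\sum_z\nu(z)\,q_k(z)$. On $[0,1]^A$ we have
  $0\leq q_k\leq1$ and $q_k(w)=1$. If $z_a\neq w_a$ for some $a$, then
  $q_k(z)\leq(1-(z_a-w_a)^2)^k$ for large $k$, so $q_k(z)\to0$. By
  dominated convergence for series, the two sums tend to $\mu(w)$ and
  $\nu(w)$, which are therefore equal.
\end{proof}

\subsection{Injectivity}

\begin{proposition}\label{prop:inj}
  For every $d\in\Nat$, the map $\bT\mapsto\bT^*$ is injective on $\PBT_d$.
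\end{proposition}

\begin{proof}
  The set $\PBT_0$ has a single element. Assume the result for $d$, and
  let $\bT\in\PBT_{d+1}$. Fix a shape $(\vec x,y,m)$. It suffices to show
  that $\bT^*$ determines $\bT(\bt)$ for every
  $\bt=\lambda\vec x.y\,\bT_1\cdots\bT_m$ in $\VBT_{d+1}$ of this shape.

  Let $A=\{1,\dots,m\}\times\Delta$. By~\eqref{eq:bound}, each such $\bt$
  defines a point
  \[
    z(\bt)=(\bT_1^*,\dots,\bT_m^*)\in[0,1]^A,
  \]
  and $\bt\mapsto z(\bt)$ is injective by the induction hypothesis. We may
  thus define $\mu\in\Dist([0,1]^A)$ by $\mu(z(\bt))=\bT(\bt)$, with
  $\mu=0$ at all other points.

  A finite multiset $b$ over $A$ is the same thing as a tuple of bags
  $(b_1,\dots,b_m)$. By~\eqref{eq:coef}, the coefficient of
  $s=\lambda\vec x.\app{y}{b_1\cdots b_m}$ in $\bt^*$ is
  $z(\bt)^b/(b_1!\cdots b_m!)$ if $\bt$ has the chosen shape, and $0$ if
  it has any other. Hence
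  \[
    \sum_z\mu(z)\,z^b=b_1!\cdots b_m!\cdot\bT^*_s.
  \]
  So $\bT^*$ determines every moment of $\mu$. By
  Lemma~\ref{lem:moments} it determines $\mu$, and with it each
  $\bT(\bt)=\mu(z(\bt))$.
\end{proof}

The theorem of Dal Lago and Leventis follows, together with its version at
each depth.

\begin{theorem}\label{thm:main}
  The Taylor normal form of every probabilistic $\lambda$-term has all its
  coefficients in $[0,1]$. For all terms $M,N$ and every $d\in\Nat$,
  \[
    \pbt_d(M)=\pbt_d(N)\quad\Longleftrightarrow\quad\nf(M^*)|_d=\nf(N^*)|_d.
  \]
  In particular, $\pbt(M)=\pbt(N)$ if and only if $\nf(M^*)=\nf(N^*)$.
\end{theorem}

\begin{proof}
  Taylor normal forms are supported on $\bigcup_d\Delta_d$, so the bound
  follows from Theorem~\ref{thm:comm} and~\eqref{eq:bound}. By
  Theorem~\ref{thm:comm} again, $\nf(M^*)|_d=\nf(N^*)|_d$ means
  $\pbt_d(M)^*=\pbt_d(N)^*$. By Proposition~\ref{prop:inj}, this is
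  equivalent to $\pbt_d(M)=\pbt_d(N)$. Quantifying over $d$ gives the last
  assertion.
\end{proof}

\begin{remark}
  The adequacy result of~\cite{DL19} can now be obtained as it is there.
  Confluence on simple terms and linearity give
  $\nf(\lambda x.S)=\lambda x.\nf(S)$ and
  $\nf(\app{S}{\ex S'})=\nf(\app{\nf(S)}{\ex\nf(S')})$, so equality of
  Taylor normal forms is preserved by all contexts. Moreover $\nf(M^*)$
  determines $\pbt_1(M)$, whose total mass is the convergence probability
  $\sum_h\hprob{M}{h}$. Terms with the same Taylor normal form therefore
  converge with the same probability in every context.
\end{remark}

\section{Conclusion}

The correspondence between probabilistic B\"ohm trees and Taylor normal
forms can be proved within the ordinary resource calculus, without
coherence, bisimulation or testing. The proof also shows where
probabilities matter. The argument for Proposition~\ref{prop:head} uses
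only that the weights of a choice are nonnegative. Their summing to at
most $1$ ensures that trees are subprobability distributions and that
their expansions lie in $[0,1]^\Delta$. This one bound gives both the
finiteness of Taylor normal forms and the hypothesis of
Lemma~\ref{lem:moments}. For unbounded weights, moments need not determine
a distribution, and an extension of the argument to algebraic
$\lambda$-calculi would have to address this.

\begin{thebibliography}{99}

\bibitem{BMOW05}
F.~van Breugel, M.~Mislove, J.~Ouaknine and J.~Worrell.
Domain theory, testing and simulation for labelled Markov processes.
\emph{Theoretical Computer Science} 333, 2005.

\bibitem{C18}
D.~de Carvalho.
Execution time of $\lambda$-terms via denotational semantics and intersection types.
\emph{Mathematical Structures in Computer Science} 28(7), 2018.

\bibitem{C26}
R.~Crubill\'e.
Interpreting De Finetti's theorem in the category of integrable cones (long version).
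arXiv:2605.15402, 2026.

\bibitem{DL19}
U.~Dal Lago and T.~Leventis.
On the Taylor expansion of probabilistic $\lambda$-terms.
In \emph{FSCD 2019}, LIPIcs 131, 13:1--13:16. Long version: arXiv:1904.09650.

\bibitem{ER06}
T.~Ehrhard and L.~Regnier.
B\"ohm trees, Krivine's machine and the Taylor expansion of lambda-terms.
In \emph{CiE 2006}, LNCS 3988.

\bibitem{ER08}
T.~Ehrhard and L.~Regnier.
Uniformity and the Taylor expansion of ordinary lambda-terms.
\emph{Theoretical Computer Science} 403, 2008.

\bibitem{H23}
F.~Hausdorff.
Momentprobleme f\"ur ein endliches Intervall.
\emph{Mathematische Zeitschrift} 16, 1923.

\bibitem{L08}
E.~Landau.
\"Uber die Approximation einer stetigen Funktion durch eine ganze rationale Funktion.
\emph{Rendiconti del Circolo Matematico di Palermo} 25, 1908.

\bibitem{L18}
T.~Leventis.
Probabilistic B\"ohm trees and probabilistic separation.
In \emph{LICS 2018}.

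\bibitem{LP19}
T.~Leventis and M.~Pagani.
Strong adequacy and untyped full-abstraction for probabilistic coherence spaces.
In \emph{FoSSaCS 2019}.

\bibitem{MOPW04}
M.~Mislove, J.~Ouaknine, D.~Pavlovic and J.~Worrell.
Duality for labelled Markov processes.
In \emph{FoSSaCS 2004}, LNCS 2987.

\bibitem{OV22}
F.~Olimpieri and L.~Vaux Auclair.
On the Taylor expansion of $\lambda$-terms and the groupoid structure of their rigid approximants.
\emph{Logical Methods in Computer Science} 18(1), 2022.

\bibitem{TAO17}
T.~Tsukada, K.~Asada and C.-H.~L. Ong.
Generalised species of rigid resource terms.
In \emph{LICS 2017}.

\bibitem{V19}
L.~Vaux.
Normalizing the Taylor expansion of non-deterministic $\lambda$-terms, via parallel reduction of resource vectors.
\emph{Logical Methods in Computer Science} 15(3), 2019.

\end{thebibliography}

\end{document}
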